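\documentclass[runningheads,envcountsect,envcountsame]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\egdef}{\stackrel{\text{\scriptsize def}}{=}}
\newcommand{\step}{\Rightarrow}
\newcommand{\subword}{\sqsubseteq}
\newcommand{\Ins}{\mathrm{Ins}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\Fo}{\mathcal{F}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\req}[1]{\langle #1\rangle}
\newcommand{\tfirst}{\mathit{first}}
\newcommand{\tlast}{\mathit{last}}
\newcommand{\twall}{\mathit{wall}}
\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}

\begin{document}

\title{Beyond Leftist Grammars: A Decidability Dichotomy for
Insertion-Deletion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Decidability Dichotomy for Insertion-Deletion Systems}
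\institute{}
\maketitle

\begin{abstract}
Leftist grammars are a special case of insertion-deletion systems, which
are classified by the lengths of the words they insert and delete and of
the contexts they check. We determine, for every choice of these six
lengths, whether accessibility is decidable. Whenever it is not, a single
system generates a non-recursive language. The main new cases are (1)
decidability for single-symbol rules with arbitrary regular contexts on a
common side, (2) decidability for single-symbol rules with one-symbol
contexts on opposite sides, via machines with one lossy and one gainy
stack, and (3) undecidability for three minimal formats, one of which is
leftist grammars where symbols may also erase to their right.
\end{abstract}

\section{Introduction}
\label{sec-intro}

A leftist grammar rewrites words with two kinds of rules, $a\to ba$ and
$cd\to d$. Motwani \textit{et al.} came to these grammars through
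protection systems, where one asks whether an object can ever gain access
to another one, and their main result is that the corresponding
derivability question is decidable~\cite{MPSV00}. The grammars have since
proved remarkably strong. They define languages that are not
context-free~\cite{JL07}, and their accessibility problem is not primitive
recursive~\cite{Jur08}. Chambart and Schnoebelen showed how to compose and
iterate the transformations they compute, and remarked in closing that the
original decidability proof needs repair~\cite{CS10}.

These works do not say what it is that makes leftist grammars decidable.
The rules handle one symbol at a time, they look at one symbol of context,
and they always look to the same side. Which of these restrictions matter?

The natural setting for this question is that of \emph{insertion-deletion
systems}~\cite{KT96}. Such a system has \emph{size} $(n,m,m';p,q,q')$ if it
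inserts words of length at most $n$ between left and right contexts of
lengths at most $m$ and $m'$, and if $p,q,q'$ bound its deletions in the
same way. Leftist grammars have size $(1,0,1;1,0,1)$. A long line of work
looks for small sizes that are \emph{computationally complete}, i.e., that
generate all recursively enumerable languages. Examples are
$(1,1,1;1,1,1)$~\cite{TY03}, $(3,0,0;2,0,0)$ and
$(2,0,0;3,0,0)$~\cite{MPRV05}, and $(1,1,2;1,1,0)$ and
$(1,1,0;1,1,2)$~\cite{MRV07,KRV08}. At the other end, size $(2,0,0;2,0,0)$
only yields context-free languages~\cite{Ver07}.

Less is known in between. Sizes such as $(1,1,0;1,1,1)$, $(1,1,0;2,0,0)$
and $(1,1,0;1,0,1)$ are incomplete~\cite{KRV08,KRV11}, but this is because
they miss some simple languages, which says nothing about decidability.
Ivanov and Verlan studied \emph{leftist insertion-deletion systems}, where
single symbols are inserted and deleted under one-sided contexts of any
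length, and proved them complete when a control mechanism is
added~\cite{IV17}. As far as we know, it has remained open whether they are
complete without one.

\paragraph{Our Contribution.}
We settle the decidability of accessibility, i.e., of the question whether
$u\step^*v$, for all sizes. Write $*$ for ``unbounded''. Up to exchanging
left with right and insertions with deletions, \emph{accessibility is
decidable exactly for the sizes below one of}
\[
(1,0,*;1,0,*),\quad (1,0,1;1,1,0),\quad (2,0,0;2,0,0),\quad (*,*,*;1,0,0).
\]
For every other size, some fixed system generates a non-recursive language
(Theorem~\ref{theo-main}). Three new results lead to this dichotomy.

First, leftist insertion-deletion systems have decidable accessibility,
even with regular contexts and regular sets of sources and targets
(Theorem~\ref{theo-leftist}). Hence they are not computationally complete.
The proof is short, covers leftist grammars, and does not depend
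on~\cite{MPSV00}.

Second, reachability is decidable for machines with two stacks, one of
which may lose symbols while the other may gain symbols
(Theorem~\ref{theo-stacks}). This settles size $(1,0,1;1,1,0)$.

Third, accessibility is undecidable for sizes $(1,0,1;2,0,0)$ and
$(1,0,2;1,1,0)$, and for leftist grammars extended with rules $dc\to d$
(Theorem~\ref{theo-undec}). Thus several sizes known to be incomplete
generate non-recursive languages all the same. Among the four kinds of
rules $a\to ba$, $a\to ab$, $cd\to d$ and $dc\to d$, any two give a
decidable problem and any three an undecidable one. The proofs rest on a
way of enforcing a grid in a planar graph when one can only ask that
vertices have \emph{some} neighbour of a suitable colour.

Regarding earlier ideas, regular contexts come from~\cite{IV17}. Our first
algorithm ends with the usual backward analysis of lossy
systems~\cite{AJ96}. The second one searches for a recognizable invariant,
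as was done for channel systems in~\cite{Pac87,CFP96}. In the grids,
successive rows point in opposite directions so that none can stop halfway;
this was suggested by the anchors and primed symbols
of~\cite[Sect.~7]{CS10}. The cases of the dichotomy with no contexts at all
are due to~\cite{MPRV05,Ver07}, and size $(*,*,*;1,0,0)$ is a routine
application of Higman's Lemma.

\paragraph{Outline of the Paper.}
After the definitions in Section~\ref{sec-basics},
Section~\ref{sec-dichotomy} states the dichotomy and reduces it to finitely
many cases. Sections~\ref{sec-leftist} and~\ref{sec-opposite} contain the
two decidability proofs. Section~\ref{sec-planar} deals with planar graphs
and Section~\ref{sec-encoding} derives the undecidability results. The two
easy decidable cases are in Appendix~\ref{app-easy}.

\section{Basic Definitions and Notations}
\label{sec-basics}

\paragraph{Insertion-Deletion Systems.}
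A \emph{system} $S=(\Sigma,P)$ has a finite alphabet $\Sigma$ and a finite
set $P$ of \emph{insertion rules} $xy\to xwy$ and \emph{deletion rules}
$xwy\to xy$, each given by words $x,w,y$ with $w\neq\epsilon$. A step
$u\step v$ replaces an occurrence of the left-hand side of a rule by its
right-hand side. \emph{Accessibility} asks, given $S$, $u$ and $v$, whether
$u\step^*v$. A language is \emph{generated} by $S$ if it consists of the
words over some terminal subalphabet that are derivable from some finite
set of axioms.

\paragraph{Shapes and Formats.}
The two rules above have \emph{shapes} $\Ins(|w|,|x|,|y|)$ and
$\Del(|w|,|x|,|y|)$. A \emph{format} is a set of shapes that is closed
under decreasing the three parameters, the first one staying positive. A
system has format $\Fo$ if the shapes of all its rules are in $\Fo$. The
size $(n,m,m';p,q,q')$ is the format made of all shapes below
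$\Ins(n,m,m')$ or $\Del(p,q,q')$.

There are two \emph{symmetries} on systems and formats. \emph{Mirroring}
reverses all words, and \emph{inverting} exchanges the two sides of every
rule. Both preserve the decidability of accessibility.

\paragraph{Letters.}
As in~\cite{CS10}, a \emph{letter} of a derivation
$w_0\step\cdots\step w_m$ is an occurrence of a symbol, followed from its
insertion (or from $w_0$) to its deletion (or to $w_m$).

\begin{lemma}
\label{lem-order}
The letters of a derivation can be linearly ordered in such a way that
every $w_i$ lists its own letters in increasing order.
\end{lemma}
\begin{proof}
Start with the order of $w_0$. When a step inserts a word, place its
letters, in order, immediately after the letter that precedes the insertion
point, or before all letters if there is none.
\qed
\end{proof}

\paragraph{Subwords.}
We write $x\subword_\Delta y$ if $x$ results from $y$ by erasing some
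occurrences of symbols from $\Delta$, and call $x$ a \emph{subword} of $y$
if this holds with $\Delta$ the whole alphabet. By Higman's
Lemma~\cite{Hig52}, the subword ordering is a well-quasi-ordering on words,
and also on tuples of words of a fixed arity. We use the backward analysis
of lossy systems in the following form.

\begin{lemma}
\label{lem-saturation}
Let $\Delta\subseteq\Gamma$, let $R$ be a rational relation on $\Gamma^*$
with $xay\mathrel{R}xy$ for all $a\in\Delta$ and $x,y\in\Gamma^*$, and let
$Y\subseteq\Gamma^*$ be regular. Let $X$ be the set of all $x$ with
$x\mathrel{R^*}y$ for some $y\in Y$. If the words of $X$ have boundedly
many letters outside $\Delta$, then $X$ is effectively regular.
\end{lemma}
\begin{proof}
Write ${\uparrow}Z$ for the upward closure of $Z$ under $\subword_\Delta$.
Let $X_0\egdef{\uparrow}Y$ and
$X_{k+1}\egdef{\uparrow}(X_k\cup R^{-1}(X_k))$. These sets are effectively
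regular and their union is $X$. A word of $X$ is determined by its sequence
of symbols outside $\Delta$, for which there are finitely many choices, and
by the tuple of factors from $\Delta^*$ around them. So $\subword_\Delta$
is a well-quasi-ordering on $X$, and $X_{k+1}=X_k$ for some $k$. This can
be tested, and then $X=X_k$.
\qed
\end{proof}

\section{The Dichotomy}
\label{sec-dichotomy}

\begin{theorem}[Dichotomy]
\label{theo-main}
Let $\Fo$ be a format.
\\
1.\ If, up to symmetry, $\Fo$ is included in one of
\[
(1,0,*;1,0,*),\quad (1,0,1;1,1,0),\quad (2,0,0;2,0,0),\quad (*,*,*;1,0,0),
\]
then accessibility is decidable for systems of format $\Fo$. In particular
they only generate recursive languages.
\\
2.\ Otherwise there are a system of format $\Fo$ and a word $u$ such that
$\{v\mid u\step^*v\}$ is not recursive.
\end{theorem}

Part~1 consists of Theorems~\ref{theo-leftist} and~\ref{theo-opposite} and
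Propositions~\ref{prop-free} and~\ref{prop-pairs}. For Part~2, consider the
formats
\begin{align*}
\Fo_1&\egdef(1,0,1;1,0,1)\cup(1,0,1;1,1,0), &
\Fo_2&\egdef(1,0,1;2,0,0),\\
\Fo_3&\egdef(1,0,2;1,1,0), &
\Fo_4&\egdef(3,0,0;2,0,0).
\end{align*}

\begin{lemma}
\label{lem-cases}
A format $\Fo$ not covered by Part~1 includes, up to symmetry, one of
$\Fo_1,\ldots,\Fo_4$.
\end{lemma}
\begin{proof}
Call $(2,0,0)$ the \emph{pair shape}, and $(1,0,1)$, $(1,1,0)$ the
\emph{contextual shapes}. Since $\Fo$ is included neither in
$(*,*,*;1,0,0)$ nor in its inverse, each of the two operations has one of
these three shapes in $\Fo$. If one operation has the pair shape and the
other has a contextual shape, we find $\Fo_2$. Assume this is not so.

If some operation has the pair shape, then the other has no contextual
shape. Hence it has the pair shape too, and the first has no contextual
shape either. So $\Fo$ allows no contexts, and as it is not included in
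$(2,0,0;2,0,0)$ we find $\Fo_4$.

Otherwise all rules handle single symbols. If one operation has both
contextual shapes, we find $\Fo_1$. If not, each operation has its contexts
on one side only. Since Part~1 does not apply, the two sides differ and
some context of length~$2$ is allowed, so we find $\Fo_3$.
\qed
\end{proof}

The property in Part~2 is preserved by mirroring and by enlarging the
format. It is therefore enough to prove it for $\Fo_1,\ldots,\Fo_4$ and for
their inverses. Margenstern \textit{et al.} proved that every recursively
enumerable language is generated by a system of size $(3,0,0;2,0,0)$, and
by one of size $(2,0,0;3,0,0)$~\cite{MPRV05}. For a non-recursive language,
one of the finitely many axioms serves as $u$. The other cases are
Theorem~\ref{theo-undec}.

\section{Leftist Systems with Regular Contexts}
\label{sec-leftist}

An \emph{extended leftist system} has finitely many insertion rules and
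deletion rules, each given by a symbol $b$ and a regular language $L$. They
allow the steps $xy\step xby$, respectively $xby\step xy$, for all
$x\in\Sigma^*$ and $y\in L$. Languages of the form $L=z\Sigma^*$ give the
systems of size $(1,0,*;1,0,*)$.

\begin{theorem}
\label{theo-leftist}
Given an extended leftist system and regular languages $U,V$, one can
decide whether $u\step^*v$ for some $u\in U$ and $v\in V$.
\end{theorem}

The greedy derivations of~\cite{CS10} are not available here, since a
letter may have to wait until its context has changed. Instead we build a
derivation letter by letter, from right to left, and record what the part
already built displays over time. The letters further left are free to
ignore some of this record, which makes it behave like a lossy channel.

Take a deterministic finite automaton that reads words from right to left
and recognizes $U$, $V$ and all the contexts, each with its own accepting
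set. Let $Q$ be its set of states and $[w]$ the state reached on $w$. We
write $q_0\egdef[\epsilon]$ and $b\cdot q$ for the transitions, so that
$[bw]=b\cdot[w]$. Whether a step $xy\step xby$ is allowed depends only on
$b$ and $[y]$; if it is, we say that $b$ is \emph{insertable at} $[y]$.
\emph{Deletable at} is defined in the same way.

A \emph{trace} is a word $[w_1][w_2]\cdots[w_k]\in Q^*$, with $k\geq 0$,
such that $w_1\step^*w_2\step^*\cdots\step^*w_k$. For $y\in Q^*$, let
$b\cdot y$ be obtained by applying $b$ to each state in $y$. We define a
relation $\leadsto$ on $Q^*$ by
\[
xqz\leadsto xz,\qquad xqz\leadsto xqqz,\qquad xyz\leadsto x\,(b\cdot y)\,z,
\]
where the third rule requires $y\neq\epsilon$ and
\begin{itemize}
\item $x=\epsilon$, or $b$ is insertable at the first state of $y$;
\item $z=\epsilon$, or $b$ is deletable at the last state of $y$.
\end{itemize}

\begin{lemma}[Trace Lemma]
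\label{lem-traces}
A word $t\in Q^*$ is a trace iff $q_0\leadsto^*t$.
\end{lemma}
\begin{proof}
($\Leftarrow$) The word $q_0$ is a trace, and the first two rules preserve
traces. For the third, let $w_1,\ldots,w_k$ witness the trace $xyz$, with
$y=[w_i]\cdots[w_j]$. Since $w\step w'$ implies $bw\step bw'$, we have
$bw_i\step^*\cdots\step^*bw_j$. If $i>1$ then
$w_{i-1}\step^*w_i\step bw_i$, and if $j<k$ then
$bw_j\step w_j\step^*w_{j+1}$. So $x\,(b\cdot y)\,z$ is a trace.

($\Rightarrow$) Thanks to the first rule, it is enough to derive
$[w_0]\cdots[w_m]$ for a derivation $w_0,\ldots,w_m$ in which we allow idle
steps. We use induction on its number of letters. If there are none, the
word is $q_0^{m+1}$ and the second rule yields it.

Otherwise let $b$ be the least letter in the order of
Lemma~\ref{lem-order}. It is present in an interval $w_i,\ldots,w_j$ and is
the first letter of each of these words. Remove it, obtaining
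$w'_0,\ldots,w'_m$. The steps that inserted or deleted $b$ become idle. All
other steps remain valid, because nothing has changed to the right of the
letter they insert or delete. By induction
$q_0\leadsto^*[w'_0]\cdots[w'_m]$. If $i>0$ then $b$ was inserted by the
step $w'_i\step bw'_i$, and if $j<m$ it was deleted by the step
$bw'_j\step w'_j$. So the third rule applies with $y=[w'_i]\cdots[w'_j]$,
and it produces $[w_0]\cdots[w_m]$.
\qed
\end{proof}

We can now prove Theorem~\ref{theo-leftist}. Let $Y$ be the finite and
computable set $\{[u][v]\mid u\in U,\ v\in V\}$. Since the automaton
recognizes $U$ and $V$, the instance is positive iff $Y$ contains a trace,
i.e., iff $q_0\leadsto^*y$ for some $y\in Y$. The relation $\leadsto$ is
rational, so Lemma~\ref{lem-saturation} applies with $\Delta=\Gamma=Q$.
\qed

\section{Contexts on Opposite Sides}
\label{sec-opposite}

\begin{theorem}
\label{theo-opposite}
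Accessibility is decidable for systems of size $(1,0,1;1,1,0)$.
\end{theorem}

We first solve a problem on two-stack machines, and then reduce to it.

\subsection{A Lossy Stack and a Gainy Stack}

A \emph{two-stack machine} has finitely many states, a stack alphabet
$\Gamma$, and transitions $p\xrightarrow{i?a}q$, popping $a\in\Gamma$ from
stack $i\in\{1,2\}$, and $p\xrightarrow{i!a}q$, pushing
$a\in\Gamma\cup\{\epsilon\}$ on stack $i$. It is \emph{mixed} if every
state carries the loops $1?a$ and $2!a$ for all $a\in\Gamma$. Thus
stack~$1$ may lose symbols and stack~$2$ may gain symbols.

\begin{theorem}
\label{theo-stacks}
Given a mixed machine and states $p,q$, one can decide whether there is a
run from $p$ to $q$ that starts and ends with both stacks empty.
\end{theorem}

A configuration is better when stack~$1$ is larger and stack~$2$ is
smaller. This is not a well-quasi-ordering, in either direction. However,
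runs can be cut into pieces that move data from one stack to the other, and
Higman's Lemma applies to such pieces.

Stacks are written with their top on the left, and $\{i,j\}=\{1,2\}$
throughout. Let $X_i(p,q,x,y)$ mean that there is a run from state $p$,
with $x$ on stack $i$ and stack $j$ empty, to state $q$, with stack $i$
empty and $y$ on stack $j$.

\begin{lemma}
\label{lem-clauses}
In any two-stack machine, $(X_1,X_2)$ is the least pair of relations that
contains all $X_i(p,p,\epsilon,\epsilon)$ and satisfies
\begin{align}
X_i(p,q,ax,y) &\text{ if } p\xrightarrow{i?a}p'
   \text{ and } X_i(p',q,x,y), \tag{C1}\\
X_i(p,q,x,y) &\text{ if } p\xrightarrow{i!a}p'
   \text{ and } X_i(p',q,ax,y), \tag{C2}\\
X_i(p,q,x,ya) &\text{ if } p\xrightarrow{j!a}p'
   \text{ and } X_i(p',q,x,y), \tag{C3}\\
X_i(p,q,xx',y) &\text{ if } p\xrightarrow{j!a}p_1,\;
   X_i(p_1,p_2,x,s),\; X_j(p_2,p_3,s,t), \tag{C4}\\
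 &\phantom{\text{ if }} p_3\xrightarrow{j?a}p_4
   \text{ and } X_i(p_4,q,tx',y). \notag
\end{align}
\end{lemma}
\begin{proof}
The clauses hold because a run stays valid when words are added at the
bottom of the stacks. For minimality, we derive each true instance of $X_i$
by induction on the length of a run. Empty runs give the instances
$X_i(p,p,\epsilon,\epsilon)$. If the first transition acts on stack $i$,
use (C1) or (C2). Otherwise it is some $j!a$, as stack $j$ is empty. If
$a=\epsilon$ or if this $a$ is never popped, use (C3).

In the remaining case, consider the part of the run between the push and
the pop of $a$, going from state $p_1$ to state $p_3$. Choose a moment in
it, with state $p_2$, where stack $i$ is lowest. Stack $i$ then holds a
suffix $x'$ of its initial content $xx'$, and $x'$ is untouched during the
whole part. Stack $j$ holds some $sa$. At the end of the part, stack $j$
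holds $a$ and stack $i$ holds some $tx'$. This gives shorter runs for the
three premises of (C4).
\qed
\end{proof}

\begin{lemma}
\label{lem-monotone}
In a mixed machine, each $X_1(p,q,\cdot,\cdot)$ is upward closed and each
$X_2(p,q,\cdot,\cdot)$ is downward closed, for the subword ordering on
pairs.
\end{lemma}
\begin{proof}
Take a run for $X_1(p,q,x'x'',y'y'')$. To start from $x'ax''$ instead, add
a loop $1?a$ at the first moment where stack~$1$ has height $|x''|$ in the
given run. To end with $y'ay''$, add a loop $2!a$ at the last moment where
stack~$2$ has height $|y''|$.

Take a run for $X_2(p,q,x,y)$. To omit a letter $a$ of $x$, add a loop
$2!a$ just before the transition that pops it. To omit a letter $a$ of $y$,
add a loop $1?a$ just after the transition that pushes it.
\qed
\end{proof}

We now prove Theorem~\ref{theo-stacks}. The question is whether
$X_1(p,q,\epsilon,\epsilon)$ holds. This is semi-decidable, so it suffices
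to show that its failure is semi-decidable too.

Write $x\sim_k x'$ if $x$ and $x'$ have the same subwords of length at most
$k$. This is a congruence, and $M_k\egdef\Gamma^*/{\sim_k}$ is a computable
finite monoid. Read the conditions of Lemma~\ref{lem-clauses} in $M_k$ and
compute their least solution $(X^k_1,X^k_2)$. Its inverse image satisfies
the conditions in $\Gamma^*$, and hence includes $(X_1,X_2)$.

An upward closed set of pairs has finitely many minimal elements, so both
it and its complement are unions of $({\sim_k}\times{\sim_k})$-classes when
$k$ is large. By Lemma~\ref{lem-monotone}, for large $k$ all the sets
$X_i(p,q,\cdot,\cdot)$ are such unions. Their images then satisfy the
conditions in $M_k$, as one sees by choosing a representative for each
variable. For such $k$ the inverse image of $(X^k_1,X^k_2)$ is exactly
$(X_1,X_2)$. Hence $X_1(p,q,\epsilon,\epsilon)$ fails iff
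$X^k_1(p,q,\epsilon,\epsilon)$ fails for some $k$.
\qed

\subsection{From Systems to Mixed Machines}

Fix a system of size $(1,0,1;1,1,0)$. Write $\step_{\mathrm{ins}}$ and
$\step_{\mathrm{del}}$ for its two kinds of steps.

\begin{lemma}
\label{lem-commute}
If $u\step^*v$ then $u\step^*_{\mathrm{ins}}w\step^*_{\mathrm{del}}v$ for
some $w$.
\end{lemma}
\begin{proof}
Let a deletion $xdy\step xy$ be followed by an insertion. Do the insertion
first, at the same place, choosing the right side of $d$ if this place is
between $x$ and $y$. The inserted letter keeps its right neighbour and $d$
keeps its left neighbour, so both steps remain valid. Repeat this as long
as possible.
\qed
\end{proof}

Our pushdown automata have transitions that read, push or pop one symbol,
and their accepting runs start and end with an empty stack. One is
\emph{lossy} if every state has loops popping each stack symbol.

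\begin{lemma}
\label{lem-pda}
Given $v$, one can build a lossy pushdown automaton accepting
$\{w\mid w\step^*_{\mathrm{del}}v\}$.
\end{lemma}
\begin{proof}
Let $v=v_1\cdots v_k$ and let $v_0$ be a fresh symbol. For
$c\in\Sigma\cup\{v_0\}$, write $c\triangleright d$ if $cd\to c$ or
$d\to\epsilon$ is a rule. The automaton has main states $0,\ldots,k$, where
$k$ is final, and stack symbols $(c,i)$. It starts by pushing $(v_0,0)$ and
entering state $0$. From state $i$ it can, through auxiliary states,
\begin{itemize}
\item[(a)] if $i<k$, read $v_{i+1}$, push $(v_{i+1},i+1)$, and enter state
$i+1$; or
\item[(b)] for $c\triangleright d$, pop $(c,i)$, push it back, read $d$,
push $(d,i)$, and return to state $i$.
\end{itemize}
All states have the popping loops.

The word $v$ is accepted using (a). Suppose $w'\step_{\mathrm{del}}w$ by
deleting a letter $d$ that follows $c$ in $v_0w'$, and $w$ is accepted with
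no losses in auxiliary states. Just after $c$ has been handled, the
automaton is in some state $i$ with $(c,i)$ on top. There we use (b) to
read $d$ and then lose $(d,i)$. So $w'$ is accepted in the same manner.

Conversely, the following holds whenever the automaton is in state $i$
after reading $w$. There is a chain
$v_i=s_0\triangleright s_1\triangleright\cdots\triangleright s_m$ such that
$v_0w\step^*_{\mathrm{del}}v_0\cdots v_{i-1}s_0\cdots s_m$, and the stack
symbols tagged $i$, read from bottom to top, form a subword of
$s_0\cdots s_m$. Losses preserve this. For (a), delete $s_m,\ldots,s_1$ and
start a new chain. For (b), the popped $c$ corresponds to some $s_l$;
delete $s_m,\ldots,s_{l+1}$ and append $d$. In state $k$, deleting
$s_m,\ldots,s_1$ shows that $w\step^*_{\mathrm{del}}v$.
\qed
\end{proof}

Mirroring and inverting turns the insertion rules into deletion rules of
the same shapes as above. So Lemma~\ref{lem-pda} also gives a lossy
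automaton for the mirror image of $\{w\mid u\step^*_{\mathrm{ins}}w\}$, and
we may give the two automata a common stack alphabet. Reverse all
transitions of the second one, exchanging pushes with pops and initial with
final states. It now accepts $\{w\mid u\step^*_{\mathrm{ins}}w\}$, and
every state has loops \emph{pushing} each symbol.

Take the product of the two automata, interleaving their stack operations
and replacing each joint reading of a symbol by $1!\epsilon$. This is a
mixed machine, which has an accepting run iff the two languages meet. By
Lemma~\ref{lem-commute} this means $u\step^*v$, so
Theorem~\ref{theo-opposite} follows from Theorem~\ref{theo-stacks}.
\qed

\section{Enforcing Grids in Planar Graphs}
\label{sec-planar}

The systems of formats $\Fo_1,\Fo_2,\Fo_3$ give very little control. One
can require that a letter meets a suitable neighbour at some time, but many
letters may share that neighbour and superfluous letters may appear
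anywhere. In this section, which involves no rewriting, we show that such
requirements are enough in a planar graph.

\subsection{Tiles, Colours and Models}
\label{ssec-models}

We use a finite set $T$ of \emph{tiles} with two relations
$H,V\subseteq T\times T$. Each tile has a \emph{level} in $\{1,2,3\}$ and a
\emph{type} in $\{\tfirst,\mathit{even},\mathit{odd},\tlast\}$. A
\emph{row} is a word $\tau_1\cdots\tau_N$ with
$\tau_i\mathrel{H}\tau_{i+1}$ for all $i<N$, where $\tau_1$ has type
$\tfirst$ and $\tau_N$ has type $\tlast$. A \emph{grid} is a pile of rows
of equal length, the bottom one of level~$1$ and the top one of level~$3$,
such that $\tau\mathrel{V}\tau'$ whenever $\tau$ is just below $\tau'$.

Fix a recursively enumerable, non-recursive set $K\subseteq\Nat$.

\begin{fact}
\label{fact-tiles}
One can choose $T,H,V$ such that:
\begin{description}
\item[(T1)] if $\tau\mathrel{H}\tau'$, then $\tau$ and $\tau'$ have the
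same level and different types, $\tau$ is not of type $\tlast$, and $\tau'$
is not of type $\tfirst$;
\item[(T2)] if $\tau\mathrel{V}\tau'$, then $\tau$ and $\tau'$ have the
same type, and their levels are $(1,2)$, $(2,2)$ or $(2,3)$;
\item[(T3)] there is exactly one tile of level~$3$ of each type;
\item[(T4)] for seven distinct tiles, the rows of level~$1$ are the words
${\vdash}(\mathtt{ab})^n\#(\mathtt{cd})^m{\dashv}$ with $n,m\in\Nat$, and
$n\in K$ iff this word is the bottom row of a grid for some $m$.
\end{description}
\end{fact}
This is the textbook encoding of computations by tilings~\cite{vEB97}. Take
a Turing machine with a right-infinite tape that accepts
${\vdash}(\mathtt{ab})^n\#$ iff $n\in K$. A tile of level~$2$ holds a tape
symbol, possibly a control state, and the head moves that cross its two
sides in the next step. $H$ matches these moves, and no move may leave the
row. $V$ turns the bottom row into the initial configuration, reading
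$\mathtt{c},\mathtt{d},{\dashv}$ as blanks, then relates each configuration
to the next, and allows level~$3$ only above an accepting configuration.
Levels and types are simply recorded in the tiles.

We add three \emph{wall tiles} $\omega_1,\omega_2,\omega_3$, where
$\omega_l$ has level $l$ and the new type $\twall$. We extend $H$ by
$\tau\mathrel{H}\omega_l$ for all $\tau$ of level $l$ and type $\tlast$,
and $V$ by the pairs $(\omega_1,\omega_2)$, $(\omega_2,\omega_2)$,
$(\omega_2,\omega_3)$. Rows and grids contain no wall tiles, but every grid
can be extended on its right by a column of them.

A \emph{colour} is a pair $c=(\tau,\varphi)$ of a tile and a \emph{phase}
$\varphi\in\mathbb{Z}/8\mathbb{Z}$. It has the level and the type of
$\tau$. The colours of level~$1$ and phase~$0$ are the \emph{seam colours}.
Those among them with tile ${\vdash}$, $\mathtt{a}$, $\mathtt{b}$ or $\#$
are the \emph{input colours}. With three further symbols $g_1,g_2,g_3$, the
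vertical and horizontal \emph{demands} of $c=(\tau,\varphi)$ are
\begin{align*}
D_\vv(c)&\egdef
\begin{cases}
\{(\tau,\varphi-1)\} & \text{if $\varphi\neq0$,}\\
\{(\tau',7)\mid\tau'\mathrel{V}\tau\}
  & \text{if $\varphi=0$ and $c$ is not a seam colour,}\\
\{(\hat\tau,7)\} & \text{if $c$ is a seam colour,}
\end{cases}
\\
D_\hh(c)&\egdef
\begin{cases}
\{g_l\} & \text{if $\varphi$ is even, $\tau$ has type $\tfirst$ and level $l$,}\\
\{(\tau',\varphi)\mid\tau'\mathrel{H}\tau\}
  & \text{if $\varphi$ is even and $\tau$ has another type,}\\
\{(\tau',\varphi)\mid\tau\mathrel{H}\tau'\}
  & \text{if $\varphi$ is odd and $\tau$ is not a wall tile,}\\
D_\vv(c) & \text{if $\varphi$ is odd and $\tau$ is a wall tile.}
\end{cases}
\end{align*}
Here $\hat\tau$ is the tile of level~$3$ with the same type as $\tau$. For
a seam colour $c$, we write $\hat c$ for $(\hat\tau,7)$.

Given $n\in\Nat$, let $k\egdef 2n+2$ and let $c_1,\ldots,c_k$ be the input
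colours whose tiles spell ${\vdash}(\mathtt{ab})^n\#$. A \emph{model for
$n$} is a finite planar graph with four special vertices
$\infty,g_1,g_2,g_3$, whose other vertices are called \emph{cells} and are
coloured, together with two maps $\hh,\vv$ from cells to vertices. We
regard $g_l$ as its own colour, and require the following.
\begin{description}
\item[(M1)] $\infty$ is adjacent to $g_1,g_2,g_3$. For each cell $x$ of
colour $c$ and each $j\in\{\hh,\vv\}$, the vertex $j(x)$ is adjacent to $x$
and has its colour in $D_j(c)$.
\item[(M2)] Every directed cycle made of arcs $x\to\hh(x)$ and
$x\to\vv(x)$ contains a \emph{seam arc}, i.e., an arc $x\to\vv(x)$ where
$x$ has a seam colour.
\item[(M3)] There are exactly $k$ cells $y_1,\ldots,y_k$ with input
colours. The colour of $y_i$ is $c_i$, and $\hh(y_i)=y_{i-1}$ for $i>1$.
\end{description}
The intended model is a cylinder. One takes a grid with its wall column,
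repeats each row eight times, and glues the top row below the bottom row.
Each cell points downwards and sideways, the sideways direction changing
from one row to the next.

\subsection{Every Model Contains a Grid}

\begin{theorem}[Rigidity]
\label{theo-rigid}
If there is a model for $n$, then $n\in K$.
\end{theorem}

Fix a model. We use its planarity three times, always through the absence
of a $K_{3,3}$ minor. Let $W$ be the set of cells of type $\twall$, call
the other cells \emph{ordinary}, and let
$O\egdef\{\infty,g_1,g_2,g_3\}$. Observe that $\vv$ maps cells to cells,
preserves the type and decreases the phase by one.

\begin{lemma}
\label{lem-wall}
The subgraph induced by $W$ has at most one connected component.
\end{lemma}
\begin{proof}
For $l=1,2,3$, let $A_l$ consist of $g_l$ and the ordinary cells of
phase~$0$ and level $l$. The map $\hh$ sends every cell of phase~$0$ and
level $l$ into $A_l$. By (M2) it has no cycle, so iterating it leads to
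$g_l$. Thus $A_l$ is connected.

A component of $W$ is closed under $\vv$, hence contains a $\vv$-cycle, and
this cycle has a seam arc. The seam arc goes from level~$1$ to level~$3$,
and by (T2) the cycle can only return to level~$1$ through level~$2$. The
level changes only along arcs that leave phase~$0$. So the cycle has a cell
of phase~$0$ at each level, and the component is adjacent to $A_1$, $A_2$
and $A_3$. Two components and $\{\infty\}$ would therefore form a $K_{3,3}$
minor with $A_1,A_2,A_3$.
\qed
\end{proof}

An ordinary cell is \emph{terminal} if it has even phase and type
$\tfirst$, or odd phase and type $\tlast$. Its image under $\hh$ is in $O$
in the first case, and in $W$ in the second. For any other ordinary cell
$x$, the cell $\hh(x)$ is ordinary, with the same phase and level as $x$
and a different type. By (M2), the sequence $x,\hh(x),\hh^2(x),\ldots$
therefore reaches a terminal cell without repetition. We call this path,
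ending at its only terminal cell, the \emph{line} of $x$.

A set of ordinary cells is \emph{spanning} if it is connected and adjacent
to both $O$ and $W$. A connected set is spanning as soon as it has terminal
cells of both parities. In particular, if the line of $x$ ends in $e$, then
the union $Z(x)$ of the lines of $x$ and of $\vv(e)$ is spanning.

Let $R_0$ be the line of $y_1$. Inductively, let $e_t$ be the terminal cell
of $R_t$ and let $R_{t+1}$ be the line of $\vv(e_t)$. All cells of $R_t$
have phase $-t$.

\begin{lemma}
\label{lem-next}
For $t\geq2$, $\vv$ maps $R_t$ into $R_{t+1}$.
\end{lemma}
\begin{proof}
Suppose $x\in R_t$ and $\vv(x)\notin R_{t+1}$. Then $x\neq e_t$, so $x$ is
not terminal. Let
\begin{gather*}
B_1\egdef\{e_{t-2}\}\cup R_{t-1},\qquad
B_2\egdef R_{t+1}\cup\{\vv^2(e_t)\},\\
B_3\egdef\{\vv(x),\vv^2(x)\}\cup Z(\vv^3(x)).
\end{gather*}
Since $\vv^2$ preserves the type and the parity of the phase, $\vv^2(e_t)$
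is terminal and $\vv^2(x)$ is not. Each $B_i$ is connected and has terminal
cells of both parities, so it is spanning. Each is adjacent to $R_t$,
through the $\vv$-arc leaving $e_{t-1}$, $e_t$ and $x$ respectively.

The phases in $B_1$, $R_t$, $B_2$ and $B_3$ are $-(t+d)$, with $d$ in
$\{-2,-1\}$, $\{0\}$, $\{1,2\}$ and $\{1,2,3,4\}$ respectively. These seven
values of $d$ are distinct modulo~$8$. So only $B_2$ and $B_3$ could meet,
and they do not, because $\vv(x)\notin R_{t+1}$ and
$\vv^2(x)\neq\vv^2(e_t)$. As $W$ is connected (Lemma~\ref{lem-wall}), the
sets $O,W,R_t$ and $B_1,B_2,B_3$ form a $K_{3,3}$ minor.
\qed
\end{proof}

\begin{lemma}
\label{lem-reversing}
For $t\geq2$, the map $\vv:R_t\to R_{t+1}$ is injective and reverses the
order along the lines.
\end{lemma}
\begin{proof}
It suffices to consider consecutive cells $x$ and $y=\hh(x)$ of $R_t$. They
have different types, so $\vv(x)\neq\vv(y)$. Suppose that $\vv(x)$ comes
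before $\vv(y)$ on $R_{t+1}$. Then $y\neq e_t$, since $\vv(e_t)$ is the
first cell of $R_{t+1}$.

Write $\{O,W\}=\{E,E'\}$, where $\hh(e_t)\in E'$. Then $E$ is adjacent to
$e_{t-1}$, $e_{t+1}$ and $e_{t+3}$, while $E'$ is adjacent to $e_t$ and
$e_{t+2}$. Contract $E$ to a vertex. The cycle formed by $E$, $e_{t-1}$,
$R_t$ and $R_{t+1}$ visits the six distinct vertices
\[
E,\quad x,\quad y,\quad e_t,\quad \vv(x),\quad \vv(y)
\]
in this order. There are edges from $x$ to $\vv(x)$ and from $y$ to
$\vv(y)$. There is also a path from $e_t$ to $E$ through
$E'\cup R_{t+2}\cup R_{t+3}$, a set disjoint from the cycle. A hexagon with
its three long diagonals is $K_{3,3}$, a contradiction.
\qed
\end{proof}

We can now prove Theorem~\ref{theo-rigid}. By Lemma~\ref{lem-reversing} the
lengths $|R_t|$ do not decrease for $t\geq2$. The model is finite, so they
are constant from some $t_0\geq2$ on, and then $\vv:R_t\to R_{t+1}$ is an
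order-reversing bijection.

Let $t\geq t_0$. The two ends $\vv(e_{t-1})$ and $e_t$ of $R_t$ have types
$\tfirst$ and $\tlast$, in some order. Read from the end of type $\tfirst$,
the tiles of $R_t$ form a row $r_t$. The reading direction alternates with
$t$, so $\vv$ maps the $i$-th position of $r_t$ to the $i$-th position of
$r_{t+1}$. By definition of $D_\vv$, we have $r_{t+1}=r_t$ when $8$ does
not divide $t$. When $8$ divides $t$, either $R_t$ has seam colours and
$r_{t+1}$ has level~$3$, or $r_{t+1}$ fits just below $r_t$.

Iterating $\vv$ from a cell of $R_{t_0}$ leads into a cycle. By (M2),
infinitely many $R_t$ therefore have seam colours. Let $t<t'$ be two
consecutive such indices beyond $t_0$. Then
$r_{t'},r_{t'-8},\ldots,r_{t+8}$ form a grid, from bottom to top. By (T4),
$R_{t'}$ has a cell with tile $\#$. By (M3) this cell is $y_k$, and the
line continues with $y_{k-1},\ldots,y_1$. So the bottom row begins with
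${\vdash}(\mathtt{ab})^n\#$, and $n\in K$ by (T4).
\qed

\section{Encoding Tilings with Insertions and Deletions}
\label{sec-encoding}

\begin{theorem}
\label{theo-undec}
For each of the formats $\Fo_1,\Fo_2,\Fo_3$ and each of their inverses,
there are a system of that format and a word $u$ such that
$\{v\mid u\step^*v\}$ is not recursive.
\end{theorem}

\subsection{Associating Systems with the Tiles}

There are two sorts of symbols. The \emph{tokens} are the colours and
$g_1,g_2,g_3$. The \emph{requests} are the symbols $\req{c,\vv}$, for all
colours $c$, and $\req{c,\hh}$, for all colours $c$ that are not seam
colours. A request $\req{c,j}$ stands for a cell of colour $c$ whose demand
$D_j(c)$ has still to be met. We write $j'$ for the element of
$\{\hh,\vv\}$ other than $j$.

The system $S_1$ has the following rules, where $a$ is a token and every
insertion adds the leftmost symbol of its right-hand side.
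\[
\begin{array}{l@{\qquad}r@{\;\to\;}l@{\qquad}l}
\textbf{copy:}  & a & a\,a & \\
\textbf{drop:}  & a & \epsilon & \\
\textbf{ask:}   & a & \req{c,j}\,a & \text{if } a\in D_{j'}(c),\\
\textbf{emit:}  & \req{c,j} & c\,\req{c,j} & \\
\textbf{check:} & \req{c,j}\,a & a
   & \text{if $a\in D_j(c)$ and $c$ is not a seam colour,}\\
\textbf{close:} & a\,\req{c,\vv} & a
   & \text{if $a\in D_\vv(c)$ and $c$ is a seam colour.}
\end{array}
\]
The system $S_2$ is the same, except that the check and close rules have
right-hand side $\epsilon$. The system $S_3$ is obtained from $S_1$ by
replacing, for all $c$ that are not seam colours, the emit and check rules
with
\[
\req{c,j}\,a\to c\,\req{c,j}\,a\quad\text{if $a\in D_j(c)$},
\qquad\text{and}\qquad
\req{c,j}\to\epsilon.
\]
We still call the first of these an emit rule. Each $S_i$ has format
$\Fo_i$. Since tokens can be copied and dropped at will, the check and
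close rules of $S_1$ and of $S_2$ simulate one another, so we only discuss
$S_1$ and $S_3$ below.

Finally, $S_i^{\mathrm{in}}$ is $S_i$ without the ask rules for input
colours $c$, and $S_i^{\mathrm{out}}$ is $S_i$ without the close rules for
input colours $c$. None of these systems depends on $n$. With
$c_1,\ldots,c_k$ as in Section~\ref{ssec-models}, let
$\Omega_n\egdef\req{c_k,\vv}\cdots\req{c_1,\vv}$. We shall prove that, for
$i=1,2,3$,
\begin{equation}
\tag{Correctness}
\begin{aligned}
n\in K
&\text{ iff } g_3g_2g_1\,c_1\cdots c_k\,\Omega_n\step^*\epsilon
 \text{ in } S_i^{\mathrm{in}}\\
&\text{ iff } g_3g_2g_1\step^*\hat c_1\cdots\hat c_k\,\Omega_n
 \text{ in } S_i^{\mathrm{out}}.
\end{aligned}
\end{equation}
Theorem~\ref{theo-undec} follows. For $\Fo_i$, take $S_i^{\mathrm{out}}$
and $u=g_3g_2g_1$. For its inverse, take the inverse of $S_i^{\mathrm{in}}$
and $u=\epsilon$.

\subsection{Correctness of the Encoding}

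\begin{lemma}
\label{lem-complete}
If $n\in K$, then both derivations exist.
\end{lemma}
\begin{proof}
We use two derived operations, both available in $S_1$ and in $S_3$. If $c$
is a seam colour and $a\in D_\hh(c)$, we can \emph{open} $c$ after $a$:
\[
a\step a\,a\step a\,\req{c,\vv}\,a\step a\,\req{c,\vv}
 \step a\,c\,\req{c,\vv}.
\]
If $c$ is not a seam colour, $a\in D_{j'}(c)$ and $b\in D_j(c)$, we can
\emph{put} $c$ between $a$ and $b$:
\[
a\,b\step a\,a\,b\step a\,\req{c,j}\,a\,b\step a\,\req{c,j}\,b
 \step a\,c\,\req{c,j}\,b\step a\,c\,b.
\]
Take a grid given by (T4), add its wall column, and repeat each row eight
times. Number the rows $0,\ldots,M$ from the bottom and the columns
$1,\ldots,N$ from the left. Let $c_{t,s}$ be the colour made of the tile in
row $t$ and column $s$ and of the phase $t$. Then $c_{0,s}=c_s$ for
$s\leq k$, and $c_{M,s}=\hat c_{0,s}$ for all $s$. Only row~$0$ has seam
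colours.

Start from $g_3g_2g_1$. Open $c_{0,1}$ after $g_1$, then $c_{0,2}$ after
$c_{0,1}$, and so on. This yields
\[
g_3g_2g_1\;c_{0,1}\cdots c_{0,N}\;\req{c_{0,N},\vv}\cdots\req{c_{0,1},\vv}.
\]
For $t=1,\ldots,M$, we replace the factor $c_{t-1,1}\cdots c_{t-1,N}$ with
$c_{t,1}\cdots c_{t,N}$ as follows.
\begin{itemize}
\item If $t$ is even, let $l$ be the level of row $t$, and drop the
remaining $g_{l'}$ with $l'<l$. For $s=1,\ldots,N$, put $c_{t,s}$ between
$c_{t,s-1}$ (or $g_l$ if $s=1$) and $c_{t-1,s}$, then drop $c_{t-1,s}$.
\item If $t$ is odd, copy $c_{t-1,N}$, put $c_{t,N}$ between the two
copies, and drop them. For $s=N-1,\ldots,1$, put $c_{t,s}$ between
$c_{t-1,s}$ and $c_{t,s+1}$, then drop $c_{t-1,s}$.
\end{itemize}
Now drop $g_3$. For $s=N,\ldots,1$, let $c_{M,s}$ erase $\req{c_{0,s},\vv}$
with a close rule, then drop $c_{M,s}$. We have reached $\epsilon$.

After the first $k$ openings the word is
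$g_3g_2g_1\,c_1\cdots c_k\,\Omega_n$, and no ask rule for an input colour
is used later. Before the last $k$ closings the word is
$\hat c_1\cdots\hat c_k\,\Omega_n$, and no close rule for an input colour
is used earlier. This gives the two derivations.
\qed
\end{proof}

\begin{lemma}
\label{lem-sound}
If one of the two derivations exists, then there is a model for $n$.
\end{lemma}
\begin{proof}
Let $w_0\step\cdots\step w_m$ be the derivation, with its letters ordered
as in Lemma~\ref{lem-order}. Requests with an input colour cannot be
inserted in $S_i^{\mathrm{in}}$ and cannot be deleted in
$S_i^{\mathrm{out}}$. So in both cases they are exactly the letters
$y_k,\ldots,y_1$ of the factor $\Omega_n$ of $w_0$, respectively of $w_m$.

\smallskip\noindent\textbf{A planar graph.}
Draw a letter that has rank $p$ in the order and is present in
$w_s,\ldots,w_t$ as the vertical segment $\{p\}\times[s,t]$. For each $t$,
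join consecutive letters of $w_t$ by horizontal edges at height $t$. These
cross no segment, since the segments reaching height $t$ are those of the
letters of $w_t$. Below height~$0$, join a vertex $\infty$ to the letters
$g_3,g_2,g_1$ of $w_0$. For $S_i^{\mathrm{in}}$, also join the token $c_s$
of $w_0$ to $y_s$, for $s=1,\ldots,k$, by nested arcs below height~$0$. For
$S_i^{\mathrm{out}}$, join the token $\hat c_s$ of $w_m$ to $y_s$ by nested
arcs above height $m$. Shrinking the segments to points gives a planar
graph, in which letters that were ever neighbours are adjacent.

\smallskip\noindent\textbf{Cells.}
Each token has an \emph{origin}. The letters $g_1,g_2,g_3$ of $w_0$ are
their own origins, and a token $c_s$ of $w_0$ has origin $y_s$. A token
inserted by an emit rule has the emitting request as its origin. A token
inserted by a copy rule has the same origin as the copied token. In all
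cases a token has the colour of its origin, is less than or equal to it in
the order, and is connected to it through tokens with the same origin.

Contract every token into its origin. The \emph{cells} are the $y_s$ and
the requests that emit at least once; a request $\req{c,j}$ has colour $c$.
Delete all other requests. The graph is still planar.

\smallskip\noindent\textbf{Demands.}
Let $x$ be a cell with symbol $\req{c,j}$, other than the $y_s$. It occurs
neither in $w_0$ nor in $w_m$. It was inserted by a token from $D_{j'}(c)$
standing on its right, and we let $j'(x)$ be the origin of this token.
\begin{itemize}
\item If $c$ is not a seam colour, then at some time $x$ had a token from
$D_j(c)$ as its right neighbour: in $S_1$ when it was deleted, and in $S_3$
when it emitted. We let $j(x)$ be the origin of this token.
\item If $c$ is a seam colour, then $j=\vv$ and $x$ was deleted by a token
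$\hat c$ on its left. We let $\vv(x)$ be the origin of this token.
\end{itemize}
We let $\vv(y_s)$ be the origin of the token $\hat c_s$ that deletes $y_s$
(for $S_i^{\mathrm{in}}$) or is joined to it by an arc (for
$S_i^{\mathrm{out}}$). For $s>1$ we let $\hh(y_s)\egdef y_{s-1}$, its right
neighbour in $\Omega_n$. Finally $\hh(y_1)\egdef g_1$. These two vertices
are adjacent, through the token $c_1$ of $w_0$ for $S_i^{\mathrm{in}}$, and
through the token that inserted $y_1$ for $S_i^{\mathrm{out}}$.

Thus (M1) and (M3) hold. Every arc between two cells that is not a seam arc
leads to a strictly larger letter, which proves (M2).
\qed
\end{proof}

Lemmas~\ref{lem-complete} and~\ref{lem-sound}, with
Theorem~\ref{theo-rigid}, prove the correctness claim. This completes the
proofs of Theorems~\ref{theo-undec} and~\ref{theo-main}.

\begin{corollary}
There is a grammar with a final symbol $g$ and rules of the forms
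$a\to ba$, $cd\to d$ and $dc\to d$ only, whose language
$\{u\mid ug\step^*g\}$ is not recursive.
\end{corollary}
\begin{proof}
Add a fresh $g$ to $S_1^{\mathrm{in}}$ and replace each drop rule
$a\to\epsilon$ with the rules $ab\to b$ for all symbols $b$, including $g$.
For $u$ not containing $g$, we have $ug\step^*g$ iff $u\step^*\epsilon$ in
$S_1^{\mathrm{in}}$.
\qed
\end{proof}

\section{Conclusion}
\label{sec-concl}

We have classified all formats of insertion-deletion systems by the
decidability of their accessibility problem. For leftist grammars, the
length of the contexts turns out to be irrelevant, while the other two
restrictions are essential: decidability is lost as soon as rules may also
look to the other side, or may handle two symbols at once.

The proofs suggest a reason. In a leftist system every letter depends only
on letters to its right, so information can always be lost on the way. In
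the undecidable formats, the dependencies can be closed into a cylinder,
around which the length of the rows must stay constant.

Two questions are not answered here. One is the complexity of reachability
in mixed machines, for which our algorithm gives no bound. The other is
exactly which of the undecidable sizes generate all recursively enumerable
languages.

\begin{thebibliography}{MPRV05}

\bibitem[AJ96]{AJ96}
P.~A. Abdulla and B.~Jonsson.
Verifying programs with unreliable channels.
\emph{Information and Computation}, 127(2):91--101, 1996.

\bibitem[CFP96]{CFP96}
G.~C\'ec\'e, A.~Finkel, and S.~Purushothaman~Iyer.
Unreliable channels are easier to verify than perfect channels.
\emph{Information and Computation}, 124(1):20--31, 1996.

\bibitem[CS10]{CS10}
P.~Chambart and Ph.~Schnoebelen.
Toward a compositional theory of leftist grammars and transformations.
In \emph{Proc.\ FOSSACS 2010}. Springer, 2010. arXiv:1001.5047.

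\bibitem[Hig52]{Hig52}
G.~Higman.
Ordering by divisibility in abstract algebras.
\emph{Proc.\ London Math.\ Soc.\ (3)}, 2:326--336, 1952.

\bibitem[IV17]{IV17}
S.~Ivanov and S.~Verlan.
Universality and computational completeness of controlled leftist
insertion-deletion systems.
\emph{Fundamenta Informaticae}, 155(1--2):163--185, 2017.

\bibitem[JL07]{JL07}
T.~Jurdzi\'nski and K.~Lory\'s.
Leftist grammars and the Chomsky hierarchy.
\emph{Theory of Computing Systems}, 41(2):233--256, 2007.

\bibitem[Jur08]{Jur08}
T.~Jurdzi\'nski.
Leftist grammars are non-primitive recursive.
In \emph{Proc.\ ICALP 2008}, pages 51--62. Springer, 2008.

\bibitem[KRV08]{KRV08}
A.~Krassovitskiy, Yu.~Rogozhin, and S.~Verlan.
Further results on insertion-deletion systems with one-sided contexts.
In \emph{Proc.\ LATA 2008}, pages 333--344. Springer, 2008.

\bibitem[KRV11]{KRV11}
A.~Krassovitskiy, Yu.~Rogozhin, and S.~Verlan.
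Computational power of insertion-deletion (P) systems with rules of size
two.
\emph{Natural Computing}, 10(2):835--852, 2011.

\bibitem[KT96]{KT96}
L.~Kari and G.~Thierrin.
Contextual insertions/deletions and computability.
\emph{Information and Computation}, 131(1):47--61, 1996.

\bibitem[Lam99]{Lam99}
J.~Lambek.
Type grammar revisited.
In \emph{Proc.\ LACL 1997}, pages 1--27. Springer, 1999.

\bibitem[MPRV05]{MPRV05}
M.~Margenstern, Gh.~P\u{a}un, Yu.~Rogozhin, and S.~Verlan.
Context-free insertion-deletion systems.
\emph{Theoretical Computer Science}, 330(2):339--348, 2005.

\bibitem[MPSV00]{MPSV00}
R.~Motwani, R.~Panigrahy, V.~Saraswat, and S.~Venkatasubramanian.
On the decidability of accessibility problems.
In \emph{Proc.\ STOC 2000}, pages 306--315. ACM, 2000.

\bibitem[MRV07]{MRV07}
A.~Matveevici, Yu.~Rogozhin, and S.~Verlan.
Insertion-deletion systems with one-sided contexts.
In \emph{Proc.\ MCU 2007}, pages 205--217. Springer, 2007.

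\bibitem[Pac87]{Pac87}
J.~K. Pachl.
Protocol description and analysis based on a state transition model with
channel expressions.
In \emph{Proc.\ PSTV 1987}, pages 207--219. North-Holland, 1987.

\bibitem[TY03]{TY03}
A.~Takahara and T.~Yokomori.
On the computational power of insertion-deletion systems.
\emph{Natural Computing}, 2(4):321--336, 2003.

\bibitem[vEB97]{vEB97}
P.~van Emde~Boas.
The convenience of tilings.
In \emph{Complexity, Logic, and Recursion Theory}, pages 331--363.
Marcel Dekker, 1997.

\bibitem[Ver07]{Ver07}
S.~Verlan.
On minimal context-free insertion-deletion systems.
\emph{Journal of Automata, Languages and Combinatorics},
12(1--2):317--328, 2007.

\end{thebibliography}

\appendix

\section{The Two Remaining Decidable Sizes}
\label{app-easy}

\begin{proposition}
\label{prop-free}
Accessibility is decidable for systems of size $(*,*,*;1,0,0)$.
\end{proposition}
\begin{proof}
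Let $\Delta$ be the set of symbols $a$ with a rule $a\to\epsilon$. No other
symbol is ever deleted, so a word that derives $v$ has at most $|v|$
letters outside $\Delta$. Apply Lemma~\ref{lem-saturation} with
$R={\step}$ and $Y=\{v\}$.
\qed
\end{proof}

The next case is due to Verlan~\cite{Ver07}. We include a proof modelled on
Lambek's switching lemma for pregroups~\cite{Lam99}.

\begin{proposition}
\label{prop-pairs}
Accessibility is decidable for systems of size $(2,0,0;2,0,0)$.
\end{proposition}
\begin{proof}
Call a rewrite rule $\alpha\to\beta$ \emph{small} if $|\alpha\beta|\leq2$.
Keep adding to the system every small rule $\alpha\to\beta$ such that
$\alpha\step^2\beta$. This terminates and does not change $\step^*$. Apart
from $\epsilon\to\epsilon$, a small rule is a deletion, a renaming
$a\to b$, or an insertion.

Consider two consecutive steps, with rules $\alpha\to\beta$ and
$\alpha'\to\beta'$, in a shortest derivation from $u$ to $v$. If the
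occurrences of $\beta$ and $\alpha'$ shared a letter, the two steps would
amount to one rule of total length at most
$|\alpha\beta|+|\alpha'\beta'|-2\leq2$. That rule has been added, so the
derivation would not be shortest. Hence, if $\beta$ and $\alpha'$ are both
nonempty, they are disjoint factors and the two steps can be swapped,
giving another shortest derivation. Such swaps bring the deletions first,
the renamings next and the insertions last. All words of the resulting
derivation have length at most $\max(|u|,|v|)$, so a finite search decides
whether it exists.
\qed
\end{proof}

\end{document}
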